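# Sharp quantitative ubiquity for forward-reverse Brascamp–Lieb data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Watanabe proved that every feasible forward-reverse Brascamp–Lieb datum can be brought within $\varepsilon$ of a geometric datum by a change of variables. We show that a change of variables with condition number $O(\varepsilon^{-(r-1)})$ suffices, where $r$ is the length of a longest chain of critical subspaces. The constant is explicit and locally uniform, and the exponent is optimal. For each individual datum we also find the exact cost of approaching its semisimple geometric limit. As a consequence, the forward-reverse constant is locally Hölder continuous with optimal exponent $1/r$, and the classical Brascamp–Lieb constant on $\mathbb R^n$, $n\ge2$, has optimal exponent $2/n$. We also prove that the full Brascamp–Lieb scaling flow converges, which answers a question of Bez, Gauvan and Tsuji.

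## 1. Introduction

### 1.1 Setting

Fix Euclidean spaces $E=\bigoplus_{i=1}^kE_i$ and $F=\bigoplus_{j=1}^mF_j$, and positive reals $c_i,d_j$ with
$$D:=\sum_i c_i\dim E_i=\sum_j d_j\dim F_j>0.$$
For a linear map $B=(B_j)_j:E\to F$, the forward-reverse constant is the least $C$ such that, for nonnegative measurable functions,
$$\prod_i f_i(x_i)^{c_i}\le\prod_j g_j(B_jx)^{d_j}\ \ (x\in E)\quad\Longrightarrow\quad\prod_i\Big(\int f_i\Big)^{c_i}\le C\prod_j\Big(\int g_j\Big)^{d_j}.$$
The case $k=1$ is the classical Brascamp–Lieb inequality, and $m=1$ is Barthe's reverse inequality.

Put $\Lambda_c=\bigoplus c_iI_{E_i}$ and $\Lambda_d=\bigoplus d_jI_{F_j}$. We call $A=\Lambda_d^{1/2}B\Lambda_c^{-1/2}$ the *datum* and write $\mathrm{BL}(A)$ for the constant. The datum is *feasible* if $\mathrm{BL}(A)<\infty$. We write $\|\cdot\|$ for the operator norm and $\|\cdot\|_2$, $\langle\cdot,\cdot\rangle$ for the Hilbert–Schmidt norm and inner product. Distances are in operator norm unless stated otherwise.

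An operator is *graded* if it preserves each summand $E_i,F_j$. A subspace is graded if it is a sum of subspaces of these summands. Let $\mathcal E(\cdot)$ denote the block-diagonal part of an operator. The group $\Gamma$ of invertible graded operators $g=S\oplus T$ on $E\oplus F$ acts by $g\cdot A=TAS^{-1}$, and its orbits are the equivalence classes of data. Set
$$\kappa(g)=\|g\|\,\|g^{-1}\|,\qquad \chi(g)=\frac{\prod_j|\det T_j|^{d_j}}{\prod_i|\det S_i|^{c_i}}.$$
Note that $\|g\cdot A\|\le\kappa(g)\|A\|$.

By Gaussian saturation [LCCV, CL], it suffices to test the inequality on $e^{-\pi|S_ix|^2}$ and $e^{-\pi|T_jy|^2}$. This gives
$$\mathrm{BL}(A)=\sup\{\chi(g):\|g\cdot A\|\le1\}.\tag{1}$$
Hence, for $\lambda>0$,
$$\mathrm{BL}(A)=\chi(g)\,\mathrm{BL}(g\cdot A),\qquad \mathrm{BL}(\lambda A)=\lambda^{-D}\mathrm{BL}(A),\qquad \mathrm{BL}(A)\ge\|A\|^{-D}.\tag{2}$$
We call $g$ an *$\eta$-extremiser* for $A$ if $\|g\cdot A\|\le1$ and $\chi(g)\ge e^{-\eta}\mathrm{BL}(A)$.

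A datum $G$ is *geometric* if $\|G\|\le1$ and some $\rho\ge0$ on $E$ satisfies
$$\mathcal E(\rho)=\Lambda_c,\qquad \mathcal E(G\rho G^*)=\Lambda_d.$$
This is the definition in [W], with $\rho=\Lambda_c^{1/2}\Pi\Lambda_c^{1/2}$. Geometric data form a compact set $\mathcal G$, on which $\mathrm{BL}=1$ [CL].

For a graded subspace $W=W_E\oplus W_F$ put
$$\theta(W)=\sum_jd_j\dim(W\cap F_j)-\sum_ic_i\dim(W\cap E_i).$$
Call $W$ a *subdatum* of $A$ if $AW_E\subset W_F$, and a *critical* subdatum if also $\theta(W)=0$. Courtade and Liu [CL] proved that $A$ is feasible if and only if $\theta\ge0$ on all subdata.

The *length* $\ell(A)$ of a feasible datum is the largest $\ell$ for which there is a chain of critical subdata
$$0=W_0\subsetneq W_1\subsetneq\dots\subsetneq W_\ell=E\oplus F.$$
Each step enlarges both $W_E$ and $W_F$, so $\ell(A)\le\min(\dim E,\dim F)$. Data of length one are *simple*, and direct sums of simple data are *semisimple*. The *Loewy length* $L(A)\le\ell(A)$ is the least length of such a chain whose quotients $W_s/W_{s-1}$ are all semisimple.

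Let $\mathcal F_r$ be the set of feasible data of length at most $r$. It is open: by compactness of Grassmannians, having a subdatum with $\theta<0$, or a critical chain of length $r+1$, is a closed condition.

### 1.2 Previous results

**Ubiquity.** Watanabe's theorem [W, Theorem 1.5] states that $\overline{\Gamma\cdot A}$ meets $\mathcal G$ whenever $A$ is feasible. It gives no bound on the change of variables. The case $k=1$ is due to Bez, Gauvan and Tsuji [BGT1]. They showed that a subsequence of the scaling flow of [GGOW] converges, and asked whether the whole flow does [BGT1, §2.2]. Chindris and Derksen [CD] proved ubiquity for quiver capacity with rational exponents, by degenerating along a Jordan–Hölder filtration.

**Quantitative results.** For $k=1$, Bennett, Bez, Buschenhenke, Cowling and Flock [BBBCF] proved that there are $\eta$-extremisers with $\kappa\le\eta^{-N_0}$ for some $N_0$, locally uniformly in the datum. They deduced that $\mathrm{BL}$ is locally Hölder continuous with some exponent. This was extended to operator and quiver capacity in [BGT2]. Related diameter bounds for matrix and operator scaling appear in [ALOW, AGLOW]. These works do not determine the optimal Brascamp–Lieb exponents, and they do not cover the general forward-reverse constant.

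### 1.3 New results

Let $N=\dim E+\dim F$, and let $\gamma$ be the least nonzero value of $|\theta|$ on graded subspaces. Implicit constants may always depend on the dimensions and exponents.

**Theorem A (uniform ubiquity).** *Let $A\in\mathcal F_r$, let $\sigma>0$ be the Hilbert–Schmidt distance from $A$ to the complement of $\mathcal F_r$, and put*
$$M=\max\{4D\|A\|_2/\gamma,\ \sqrt N/\sigma\}.$$
*For every $\varepsilon\in(0,1]$ there are $g\in\Gamma$ and $G\in\mathcal G$ with*
$$\|g\cdot A\|=1,\qquad\|g\cdot A-G\|\le\varepsilon,\qquad\kappa(g)\le M^{N-1}\varepsilon^{-(r-1)}.$$

Since $\mathcal G$ is compact, letting $\varepsilon\to0$ recovers Watanabe's theorem. In Theorem A the datum $G$ may depend on $\varepsilon$. The next theorem fixes $G$ and gives the exact rate for each datum. For a set $\mathcal S$ of data, write
$$K_A(\mathcal S,\varepsilon)=\inf\{\kappa(g):\operatorname{dist}(g\cdot A,\mathcal S)\le\varepsilon\}.$$

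**Theorem B (exact rate).** *Let $A$ be feasible. There is a semisimple geometric datum $G$ such that*
$$K_A(\{G\},\varepsilon)\asymp\varepsilon^{-(L(A)-1)}\qquad(0<\varepsilon\le1).$$
*The lower bound holds for every semisimple $G$. The constants depend on $A$ and $G$.*

**Theorem C (near-extremisers and regularity).** *Let $\mathcal K\subset\mathcal F_r$ be compact. The following hold for $A,A'\in\mathcal K$ and $\eta\in(0,1]$, with constants depending on $\mathcal K$.*

1. *$A$ has an $\eta$-extremiser with $\kappa\lesssim\eta^{-(r-1)}$, and $|\mathrm{BL}(A)-\mathrm{BL}(A')|\lesssim\|A-A'\|^{1/r}$.*
2. *If $k=1$ or $m=1$, then $A$ has an $\eta$-extremiser with $\kappa\lesssim\eta^{-(r-1)/2}$, and $|\mathrm{BL}(A)-\mathrm{BL}(A')|\lesssim\|A-A'\|^{\min(1,2/r)}$.*

For every $r$, there are data for which the exponents in Theorems A and C cannot be improved (Section 7). In particular, the forward-reverse constant can be strictly less regular than the classical constant for data of the same length.

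For $k=1$ or $m=1$ we can say more. Let $O\subset\Gamma$ be the orthogonal subgroup and put $\mathcal M_A=\mathcal G\cap\overline{\Gamma\cdot A}$.

**Theorem D.** *Let $k=1$ or $m=1$, and let $A$ be feasible. Then $\mathcal M_A$ is a single $O$-orbit, and for $\varepsilon,\eta\in(0,1]$ the following hold.*

1. *Uniformly on compact subsets of $\mathcal F_r$, we have $K_A(\{G\},\varepsilon)\lesssim\varepsilon^{-(r-1)}$ for every $G\in\mathcal M_A$, and $A\mapsto\mathcal M_A$ is $1/r$-Hölder in the Hausdorff metric.*
2. *With constants depending on $A$, we have $K_A(\mathcal G,\varepsilon)\asymp\varepsilon^{-(L(A)-1)}$, and the least condition number of an $\eta$-extremiser is $\asymp\eta^{-(L(A)-1)/2}$.*

Finally let $k=c_1=1$, and write $A_j:E\to F_j$ for the components of $A$. The *scaling flow* $A^{(0)}=A,A^{(1)},A^{(2)},\dots$ alternates the two normalisations
$$A\mapsto A(A^*A)^{-1/2},\qquad A_j\mapsto(A_jA_j^*/d_j)^{-1/2}A_j\quad(1\le j\le m),$$
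starting with the first. The $p$-th iterate in [BGT1] corresponds to $A^{(2p)}$.

**Theorem E.** *For every feasible $A$ there is $G\in\mathcal G$ with $\|A^{(p)}-G\|=O(p^{-1/2})$. If $A$ is not semisimple, then $\operatorname{dist}(A^{(2p)},\mathcal G)$ is not $o(p^{-1/2})$.*

**Methods and credit.** There are two main ingredients. The first is a fixed-point argument on a truncated orbit, which produces an exactly geometric datum (Section 2). The second is a uniform estimate for $\mathrm{BL}$ near $\mathcal G$, obtained from a lemma on rational functions (Section 4).

Bounding gaps between scaling factors is a familiar device in matrix scaling. The upper bound in Theorem B adapts the degeneration of [CD]. The single-orbit statement in Theorem D is a Kempf–Ness argument [KN]. Analogues of Theorems C and E in other settings are the $1/d$-Hölder estimate for the joint spectral radius [CS] and the sharp rate for matrix Sinkhorn iteration [Wa].

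## 2. Proof of Theorem A

Since $0\notin\mathcal F_r$, we have $\sigma\le\|A\|_2$. Also $\gamma\le D$. It follows that $M\ge1$ and $M\ge2\|A\|_2$.

**Step 1: the truncated orbit.** Let $X=X_E\oplus X_F$ be graded and self-adjoint. We use an orthonormal eigenbasis of $X$ whose vectors lie in the summands, with eigenvalues $x_a$. The self-adjoint operator $\operatorname{ad}_XA=X_FA-AX_E$ multiplies the entry $A_{ab}$ by $x_a-x_b$, and $e^X\cdot A=e^{\operatorname{ad}_X}A$.

Let $\mathfrak p$ be the space of graded self-adjoint $Y$ with $\operatorname{tr}Y_E=\operatorname{tr}Y_F=0$. Put
$$\alpha=\frac{\varepsilon}{2\|A\|_2},\qquad\psi(t)=\max(e^t-\alpha,0).$$
For $Y\in\mathfrak p$ define
$$X=Y_E\oplus\big(Y_F-\log\|e^Y\cdot A\|\,I\big),\qquad H=\psi(\operatorname{ad}_X)A,\qquad G=H/\|H\|.$$
Then $\|e^X\cdot A\|=1$ and $\|H-e^X\cdot A\|_2\le\alpha\|A\|_2=\varepsilon/2$. Thus $\big|\|H\|-1\big|\le\varepsilon/2$. In particular $\|H\|\ge1/2$, the datum $G$ depends continuously on $Y$, and
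$$\|e^X\cdot A-G\|\le\varepsilon.\tag{3}$$
We will choose $Y$ so that $G$ is geometric.

**Step 2: a fixed point.** Since $\|G\|=1$, the compact convex set
$$\mathcal R(Y)=\{\rho\ge0:\operatorname{tr}\rho=D,\ G^*G\rho=\rho\}$$
is nonempty. The correspondence $\mathcal R$ has closed graph. For $\rho\in\mathcal R(Y)$ put
$$\xi(Y,\rho)=\big(\Lambda_c-\mathcal E(\rho)\big)\oplus\big(\mathcal E(G\rho G^*)-\Lambda_d\big).$$
Then $\xi\in\mathfrak p$, $\|\xi\|_2\le4D$, and $\xi$ is affine in $\rho$.

Fix $\tau>0$. Apply Kakutani's fixed-point theorem to $Y\mapsto\{-\xi(Y,\rho)/\tau:\rho\in\mathcal R(Y)\}$ on the ball $\|Y\|_2\le4D/\tau$. It gives $Y\in\mathfrak p$ and $\rho\in\mathcal R(Y)$ with
$$\xi(Y,\rho)=-\tau Y.\tag{4}$$

**Step 3: spectral gaps.** A *cut* is a pair of consecutive distinct eigenvalues $x<x'$ of $X$ on $E\oplus F$. Its width is $w=x'-x$, and it is *wide* if $e^w>M$. Let $P=P_E\oplus P_F$ be the spectral projection onto the eigenvalues $\ge x'$, and write $\theta(P)=\theta(\operatorname{ran}P)$. Since $\psi$ is nondecreasing and $\|H\|\ge1/2$,
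$$\|(I-P_F)GP_E\|_2\le2\psi(-w)\|A\|_2.\tag{5}$$

We claim that the following holds at a solution of (4).

> $(*)$ There are at most $r-1$ wide cuts. Each wide cut satisfies $\theta(P)=0$ and $e^w\le M/\varepsilon$.

Let $A^\flat$ be obtained from $A$ by setting to zero all entries with $x_a-x_b>\log M$. Then
$$\|A-A^\flat\|_2\le\|e^X\cdot A\|_2/M<\sqrt N/M\le\sigma,$$
so $A^\flat\in\mathcal F_r$. The kernels of the projections of the wide cuts form a chain of nonzero proper subdata of $A^\flat$, and $\theta(\ker P)=-\theta(P)$. Hence every wide cut has $\theta(P)\le0$, and at most $r-1$ of them have $\theta(P)=0$.

Next put $R=\rho^{1/2}$ and $Q=GR$. Then $R=G^*Q$ and $\|R\|_2=\|Q\|_2=\sqrt D$. Splitting $Q=P_FQ+(I-P_F)Q$ gives
$$\|P_ER\|_2\le\|P_FQ\|_2+\sqrt D\,\|(I-P_F)GP_E\|.$$
Take the inner product of (4) with $P$, and use this inequality and (5):
$$\tau\operatorname{tr}(YP)-\theta(P)=\|P_ER\|_2^2-\|P_FQ\|_2^2\le4D\|A\|_2\,\psi(-w).\tag{6}$$
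Here $\operatorname{tr}(Y_EP_E)\ge0$ and $\operatorname{tr}(Y_FP_F)\ge0$, because $P_E$ and $P_F$ are upper spectral projections of traceless operators.

If $\theta(P)<0$, then (6) gives $\gamma\le4D\|A\|_2e^{-w}$, so the cut is not wide.

If $\theta(P)=0$, then $P_E\ne0,I$, since otherwise $P$ would be $0$ or $I$. Hence $\operatorname{tr}(Y_EP_E)>0$, and (6) forces $\psi(-w)>0$. That is, $e^w<1/\alpha\le M/\varepsilon$. This proves $(*)$.

**Step 4: letting $\tau\to0$.** There are at most $N-1$ cuts, so $(*)$ gives
$$\kappa(e^X)=\prod_{\text{cuts}}e^w\le M^{N-1}\varepsilon^{-(r-1)}.$$
As $Y_E$ and $Y_F$ are traceless, this bounds $Y$ independently of $\tau$. Along a sequence $\tau\to0$, the pairs $(Y,\rho)$ therefore converge to a pair with $\xi(Y,\rho)=0$. The corresponding $G$ is geometric. By (3), $g=e^X$ has all the required properties. ∎

Each cut of the limit $X$ is a limit of cuts. So the final $X$ and $G$ still satisfy $(*)$ and (5), which we use in Section 5.

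## 3. Proof of Theorem B

In this section the dimensions of the summands may vary and may be zero. A *morphism* $A\to A'$ is a graded linear map $f$ with $f_FA=A'f_E$.

For a morphism between feasible data, $\theta(\ker f)$ and $\theta(\operatorname{im}f)$ are nonnegative and sum to zero, so both subdata are critical. Critical subdata, quotients by them, and direct sums of feasible data are feasible. Thus feasible data form an abelian category of finite length, as in [K]. In particular, a critical subdatum of a semisimple datum is semisimple. Write $L=L(A)$.

**Upper bound.** Every simple datum is equivalent to a geometric one. This is in [CL], and it also follows from Theorem A with $r=1$: normalise $\|g\|=1$ and let $\varepsilon\to0$. Orthogonal direct sums of geometric data are geometric, so every semisimple datum is equivalent to a geometric one.

Take a critical chain $W_0\subset\dots\subset W_L$ with semisimple quotients, and put $W_s'=W_s\cap W_{s-1}^\perp$. In the decomposition $\bigoplus_sW_s'$, the datum $A$ is block upper triangular with semisimple diagonal blocks. Choose $h\in\Gamma$ preserving each $W'_s$ so that the diagonal part $G$ of $h\cdot A$ is geometric.

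For $0<t\le1$ let $g_t$ act on $W'_s$ as $t^{-s}$. It multiplies the $(s,s')$ block by $t^{s'-s}$. Hence $\|g_th\cdot A-G\|\lesssim t$ and $\kappa(g_th)\lesssim t^{-(L-1)}$.

**Lower bound.** Let $G$ be any semisimple datum. Put $R_0=E\oplus F$, and let $R_{s+1}$ be the common kernel of all morphisms $A|_{R_s}\to G$. This is the kernel of a single morphism into a finite direct sum of copies of $G$. So $R_{s+1}$ is critical and $R_s/R_{s+1}$ is semisimple. By minimality of $L$, we have $R_{L-1}\ne0$.

For graded $f:R_s\to E\oplus F$, the linear map $f\mapsto f|_{R_{s+1}}$ vanishes on the kernel of the linear map $f\mapsto f_FA|_{R_s}-Gf_E$. By finite dimensionality,
$$\|f|_{R_{s+1}}\|\le C\,\|f_FA|_{R_s}-Gf_E\|\qquad(0\le s<L),$$
where $C$ depends only on $A$ and $G$.

Suppose $g=S\oplus T$ satisfies $\|g\cdot A-G\|\le\varepsilon$, and take $f=g|_{R_s}$. Since $TA-GS=(g\cdot A-G)S$, we get $\|g|_{R_{s+1}}\|\le C\varepsilon\|g|_{R_s}\|$. Therefore
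$$\|g^{-1}\|^{-1}\le\|g|_{R_{L-1}}\|\le(C\varepsilon)^{L-1}\|g\|.\qquad∎$$

## 4. The constant near geometric data

**Lemma 1.** *Let $u_1,\dots,u_N>0$, and let $\theta_1,\dots,\theta_N$ be reals with sum zero. Assume that for every $t>0$ the number $\sum_{u_a>t}\theta_a$ is either at most $0$ or at least $\gamma$. Put*
$$\varphi(z)=\sum_a\theta_a\frac{u_a}{u_a+z}.$$
*If $0\le\eta<\gamma/3$ and $\varphi\le\eta$ on $(0,\infty)$, then*
$$\sum_a\theta_a\log u_a\le C_N\eta,\qquad C_N=4N\log(16N)+6N+3.$$

*Proof.* Because $\sum\theta_a=0$, we have $\sum\theta_a\log u_a=\int_0^\infty\varphi(t)\,dt/t$. We may assume $\varphi\not\equiv0$.

The rational function $\varphi$ has at most $2N$ nonzero zeros and poles $\zeta$, counted with multiplicity. Remove from $(0,\infty)$ the intervals $[|\zeta|/(16N),\,16N|\zeta|]$. Their union contributes at most $4N\log(16N)\,\eta$ to the integral. At most $2N+1$ intervals remain, so it suffices to show that each such interval $J$ contributes at most $3\eta$.

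For $|z|\in J$, write each factor $z-\zeta$ of $\varphi$ as $z(1-\zeta/z)$ if $|\zeta|<|z|$, and as $-\zeta(1-z/\zeta)$ otherwise. This gives
$$\varphi(z)=bz^p(1+v(z)),\qquad|v(z)|\le e^{1/4}-1<\tfrac12.$$
Here $p\in\mathbb Z$, and $b\ne0$ is real because nonreal zeros occur in conjugate pairs.

If $b<0$, then $\varphi<0$ on $J$ and we are done. If $b>0$, then $bt^p\le2\eta$ on $J$. When $p\neq0$, it follows that
$$\int_J\varphi\,\frac{dt}t\le\frac32\int_Jbt^p\,\frac{dt}t\le3\eta.$$

It remains to exclude the case $b>0$, $p=0$. Choose $t\in J$ different from every $u_a$. The mean of $\varphi$ over the circle $|z|=t$ equals $\sum_{u_a>t}\theta_a$. It also lies in $[b/2,3b/2]\subset(0,3\eta]\subset(0,\gamma)$, contrary to the hypothesis. ∎

Whenever $k=1$, we divide all exponents by $c_1$. This leaves $A$ and $\mathcal G$ unchanged and multiplies $\log\mathrm{BL}$ by a constant. We thus assume $c_1=1$ and write $n=\dim E=D$. Geometric data are then those with $G^*G=I$ and $\mathcal E(GG^*)=\Lambda_d$. Feasible data are injective. For injective $A$, the isometry $\hat A=A(A^*A)^{-1/2}$ satisfies
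$$\log\mathrm{BL}(A)=\log\mathrm{BL}(\hat A)-\tfrac12\log\det A^*A.\tag{7}$$

**Proposition 2.** *There is $\varepsilon_0>0$ such that the following hold for $0\le\varepsilon\le\varepsilon_0$. All constants depend only on the dimensions and exponents.*

*(a) If $\|A\|\le1$, and $\rho\ge0$ satisfies $\mathcal E(\rho)=\Lambda_c$ and $\mathcal E(A\rho A^*)\ge(1-\varepsilon)\Lambda_d$, then $0\le\log\mathrm{BL}(A)\lesssim\varepsilon$.*

*(b) If $G\in\mathcal G$ and $\|A-G\|\le\varepsilon$, then $|\log\mathrm{BL}(A)|\lesssim\varepsilon$.*

*(c) If, in (b), also $k=1$, then $0\le\log\mathrm{BL}(\hat A)\lesssim\varepsilon^2$ and*
$$\log\mathrm{BL}(A)=-\langle G,A-G\rangle+O(\varepsilon^2).$$

Part (a) is a forward-reverse counterpart of the capacity bounds in [KLLR].

*Proof.* (a) The lower bound is in (2). For the upper bound let $\|g\cdot A\|\le1$, and put $U=T^*T$ and $V=S^*S$. Then $A^*UA\le V$. Let $h_t(u)=u/(u+t)$ and
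$$\varphi(t)=\operatorname{tr}\Lambda_dh_t(U)-\operatorname{tr}\Lambda_ch_t(V).$$
This function has the form in Lemma 1, with $\sum\theta_a\log u_a=2\log\chi(g)$. By (1), it suffices to show $\varphi\le D\varepsilon$.

We have
$$\langle h_t(V)x,x\rangle=\min_y\big(|x-y|^2+t^{-1}\langle Vy,y\rangle\big),$$
and likewise for $U$. Using $Ay$ as a competitor in the formula for $\langle h_t(U)Ax,Ax\rangle$ gives $A^*h_t(U)A\le h_t(V)$. (This also follows from Hansen's inequality [H].) Since $h_t(U)$ and $h_t(V)$ are graded,
$$(1-\varepsilon)\operatorname{tr}\Lambda_dh_t(U)\le\operatorname{tr}\rho A^*h_t(U)A\le\operatorname{tr}\Lambda_ch_t(V).$$
As $h_t\le1$, we obtain $\varphi\le D\varepsilon$.

(b) Apply (a) to $A/(1+\varepsilon)$, with the operator $\rho$ belonging to $G$ and with $O(\varepsilon)$ in place of $\varepsilon$. Then use (2).

(c) First suppose that $A$ is an isometry. With $U,V,\varphi$ as above, put
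$$Z=I-h_t(U)=(I+U/t)^{-1},\qquad\Sigma=(A^*Z^{-1}A)^{-1}.$$
We have three inequalities:

- $\Sigma\ge I-h_t(V)$, because $A^*Z^{-1}A\le I+V/t$.
- $A\Sigma A^*\le Z$, because $Z^{-1/2}A\Sigma A^*Z^{-1/2}$ is an orthogonal projection.
- $A^*GG^*A\ge(1-\varepsilon^2)I$, because $|(I-GG^*)Ax|\le|Ax-Gx|\le\varepsilon|x|$.

Together they give
$$(1-\varepsilon^2)\operatorname{tr}(I-h_t(V))\le\operatorname{tr}(\Sigma A^*GG^*A)\le\operatorname{tr}(ZGG^*)=\operatorname{tr}\Lambda_d(I-h_t(U)).$$
Hence $\varphi\le n\varepsilon^2$, and Lemma 1 yields $\log\mathrm{BL}(A)\lesssim\varepsilon^2$.

For general $A$ we have $\|\hat A-G\|\lesssim\varepsilon$, so the isometric case applies to $\hat A$. Also $\log\det A^*A=2\langle G,A-G\rangle+O(\varepsilon^2)$. Now use (7). ∎

## 5. Proof of Theorem C

It suffices to treat small $\eta$ and small $\|A-A'\|>0$, and to prove the Hölder estimates for $\log\mathrm{BL}$. The remaining cases follow by compactness.

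**Part 1.** By (2) and Proposition 2(b), the element $g$ in Theorem A is an $O(\varepsilon)$-extremiser. The constant $M$ is bounded on $\mathcal K$. This proves the first assertion.

For the second, apply Theorem A to $A$ with $\varepsilon=\|A-A'\|^{1/r}$. Then
$$\|g\cdot A-G\|\le\varepsilon,\qquad\|g\cdot A'-G\|\le\varepsilon+\kappa(g)\varepsilon^r\lesssim\varepsilon.\tag{8}$$
By (2) and Proposition 2(b),
$$\log\mathrm{BL}(A)-\log\mathrm{BL}(A')=\log\mathrm{BL}(g\cdot A)-\log\mathrm{BL}(g\cdot A')=O(\varepsilon).$$

**Reduction of $m=1$ to $k=1$.** Interchange $(E,c)$ and $(F,d)$, and replace $A$ by $A^*$ and $g$ by $(g^*)^{-1}$. This preserves $\chi$, $\kappa$ and, by (1), $\mathrm{BL}$. Taking orthogonal complements of subdata shows that it preserves $\ell$ and $L$. It also preserves geometric data: for such $G$ and $\rho$, taking traces gives $G^*G\rho=\rho$, so $G\rho G^*$ serves as $\rho$ for $G^*$. We therefore assume $k=1$ here and in Section 6.

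**Part 2.** With $g$ from Theorem A, replace $g\cdot A$ by $\widehat{g\cdot A}$. For small $\varepsilon$ this changes $\kappa(g)$ by a bounded factor, and by Proposition 2(c) it produces an $O(\varepsilon^2)$-extremiser. This proves the first assertion.

For $r=1$ the Hölder estimate is in Part 1. Let $r\ge2$, and take $\varepsilon$, $g=e^X$ and $G$ as in (8). The action of $e^X$ on data is self-adjoint, so Proposition 2(c) gives
$$\log\mathrm{BL}(A)-\log\mathrm{BL}(A')=\langle e^X\cdot G,\,A'-A\rangle+O(\varepsilon^2).$$
Since $\|A-A'\|=\varepsilon^r$, it remains to prove
$$e^{x_a-x_b}|G_{ab}|\lesssim\varepsilon^{-(r-2)}\quad\text{for all }a,b.\tag{9}$$

This is clear if there is no wide cut. Otherwise fix a wide cut, with projection $P$ and width $w$. By $(*)$, the product of $e^{w'}$ over the widths $w'$ of all other cuts is $O(\varepsilon^{-(r-2)})$. This proves (9) outside the block $P_FG(I-P_E)$.

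Inside that block, $e^{x_a-x_b}\lesssim e^w\varepsilon^{-(r-2)}$. As $G$ is geometric and $k=1$,
$$0=\theta(P)=\|P_FG\|_2^2-\|GP_E\|_2^2=\|P_FG(I-P_E)\|_2^2-\|(I-P_F)GP_E\|_2^2.$$
By (5), the entries of the block are therefore $O(e^{-w})$. This proves (9). ∎

## 6. Proofs of Theorems D and E

Let $k=c_1=1$. For feasible $A$ define the $O$-invariant quantity
$$\Delta(A)=\|A\|_2^2-n+2\log\mathrm{BL}(A).$$
It is nonnegative, by (7), $\mathrm{BL}(\hat A)\ge1$ and $\lambda-1\ge\log\lambda$. For $G\in\mathcal G$ we have $\|A\|_2^2-n=2\langle G,A-G\rangle+\|A-G\|_2^2$. So Proposition 2(c) gives
$$\Delta(A)\lesssim\operatorname{dist}(A,\mathcal G)^2\quad\text{whenever }\operatorname{dist}(A,\mathcal G)\le\varepsilon_0.\tag{10}$$

Let $A',A''\in\Gamma\cdot A$. By polar decomposition, $A''=ue^X\cdot A'$ with $u\in O$ and $X$ graded and self-adjoint. The function $t\mapsto\log\mathrm{BL}(e^{tX}\cdot A')$ is affine, and $\|e^{X/2}\cdot A'\|_2^2=\langle A',e^X\cdot A'\rangle$. Hence
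$$\|A'-u^{-1}\cdot A''\|_2^2=\Delta(A')+\Delta(A'')-2\Delta(e^{X/2}\cdot A')\le\Delta(A')+\Delta(A'').$$

The set $\mathcal M_A$ is $O$-invariant, and it is nonempty by Theorem A. Let $A''\to G\in\mathcal M_A$. By (10), we get $\operatorname{dist}(A',O\cdot G)^2\le\Delta(A')$. Letting $A'$ tend to any other point of $\mathcal M_A$ shows that $\mathcal M_A=O\cdot G$. Thus
$$\operatorname{dist}(A',\mathcal M_A)^2\le\Delta(A')\qquad(A'\in\Gamma\cdot A).\tag{11}$$

### Proof of Theorem D

By (10) and (11), if $g\cdot A$ is within $\varepsilon\le\varepsilon_0$ of $\mathcal G$, then it is within $O(\varepsilon)$ of $\mathcal M_A$. Multiplying $g$ by an element of $O$ does not change $\kappa(g)$. So, for each $G\in\mathcal M_A$,
$$K_A(\{G\},C\varepsilon)\le K_A(\mathcal G,\varepsilon)\le K_A(\{G\},\varepsilon),$$
with $C$ independent of $A$. Both assertions about $K_A$ now follow from Theorems A and B.

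In the situation of (8), both $\mathcal M_A$ and $\mathcal M_{A'}$ contain a point within $O(\varepsilon)$ of $G$. They are orbits of a group of isometries, so their Hausdorff distance is $O(\varepsilon)=O(\|A-A'\|^{1/r})$.

Finally, if $g$ is an $\eta$-extremiser, then $\Delta(g\cdot A)\le2\eta$. By (11), $\operatorname{dist}(g\cdot A,\mathcal G)\le\sqrt{2\eta}$, so $\kappa(g)\gtrsim\eta^{-(L(A)-1)/2}$. The matching upper bound follows from Theorem B on passing to $\widehat{g\cdot A}$, as in Section 5. ∎

### Proof of Theorem E

In this proof constants may depend on $A$.

**Decay of $\Delta$.** Write $A^{(p+1)}=e^{Y_p}\cdot A^{(p)}$, where $Y_p$ is the graded self-adjoint operator given by the normalisation being applied. For $p\ge1$ we have $\|A^{(p)}\|_2^2=n$, so $\Delta_p:=\Delta(A^{(p)})=2\log\mathrm{BL}(A^{(p)})$.

By (2), $\Delta_p-\Delta_{p+1}=2\log\chi(e^{Y_p})$. Using $\|A^{(p)}\|_2^2=n$, this equals
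$$\sum_\lambda(\lambda-1-\log\lambda)\quad(p\text{ even}),\qquad\sum_jd_j\sum_\lambda(\lambda-1-\log\lambda)\quad(p\text{ odd}).$$
Here $\lambda$ runs over the eigenvalues of $A^{(p)*}A^{(p)}$ in the first case, and of $A^{(p)}_jA^{(p)*}_j/d_j$ in the second.

So $\Delta_p$ is nonincreasing, and each difference is at most $\Delta_1$. The eigenvalues therefore stay in a compact subset of $(0,\infty)$, which gives
$$\|Y_p\|^2\lesssim\Delta_p-\Delta_{p+1}.\tag{12}$$
In particular $Y_p\to0$.

For large odd $p$, Proposition 2(a) with $\rho=I$ gives $\Delta_p\lesssim\|Y_p\|$. Hence $\Delta_p^2\lesssim\Delta_p-\Delta_{p+2}$, and so $\Delta_p=O(1/p)$. By (11) and (12),
$$\operatorname{dist}(A^{(p)},\mathcal M_A)\lesssim p^{-1/2},\qquad\sum_{p\ge q}\|Y_p\|^2\lesssim1/q.\tag{13}$$

**No drift along $\mathcal M_A$.** The orbit $\mathcal M_A$ is a compact smooth submanifold. The nearest-point projection $\pi$ onto it is smooth in a neighbourhood. At $G\in\mathcal M_A$, the derivative $d\pi_G$ is the orthogonal projection onto the tangent space $\{\operatorname{ad}_ZG:Z\text{ graded},\ Z^*=-Z\}$.

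For such $Z$ and graded self-adjoint $Y$,
$$2\langle\operatorname{ad}_YG,\operatorname{ad}_ZG\rangle=\langle\operatorname{ad}_{[Y,Z]}G,G\rangle=\sum_jd_j\operatorname{tr}[Y_j,Z_j]-\operatorname{tr}[Y_E,Z_E]=0.$$
Thus $d\pi_G(\operatorname{ad}_YG)=0$. Apply this at $G=\pi(A^{(p)})$. For large $p$, Taylor's formula and (13) give
$$\|\pi(A^{(p+1)})-\pi(A^{(p)})\|\lesssim p^{-1/2}\|Y_p\|+\|Y_p\|^2.$$
By Cauchy–Schwarz and (13), the sum of the right side over $q\le p<2q$ is $O(q^{-1/2})$. Summing over dyadic ranges shows that $\pi(A^{(p)})$ converges at rate $O(p^{-1/2})$. By (13), so does $A^{(p)}$.

**Sharpness.** Suppose $\operatorname{dist}(A^{(2p)},\mathcal G)=o(p^{-1/2})$. By (10) and monotonicity, $\Delta_p=o(1/p)$. Then (12) and Cauchy–Schwarz give $\sum_{q\le p<2q}\|Y_p\|=o(1)$.

Hence $g_p=e^{Y_{p-1}}\cdots e^{Y_0}$ satisfies $\log\kappa(g_p)=o(\log p)$. But Theorem D gives $\kappa(g_p)\gtrsim p^{(L(A)-1)/2}$. So $L(A)=1$, that is, $A$ is semisimple. ∎

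## 7. Optimality

For $r=1$ the bounds on $\kappa$ are trivially optimal. A Hölder exponent greater than $1$ is always impossible, by the homogeneity in (2).

For the other cases we use the standard perturbation of a Jordan block. Let $n\ge2$, and define $J$ on $\mathbb R^n$ by $Je_1=0$ and $Je_i=e_{i-1}$. Put
$$Q_\delta=I+J+\delta e_ne_1^*,\qquad Z=J+e_ne_1^*,$$
so that $Z$ is a cyclic permutation matrix. For $s>0$ and $R=\operatorname{diag}(s^{-1},\dots,s^{-n})$,
$$RQ_{s^n}R^{-1}=I+sZ.\tag{14}$$

**Example 1: Theorems A and C(1).** Take $k=m=n$, with all summands one-dimensional and all exponents $1$. The datum $Q_0$ is invertible, hence feasible, and it lies in $\mathcal F_n$.

The matrix $(I+sZ)/(1+s)$ has norm $1$ and fixes $\mathbf 1=(1,\dots,1)$. It is therefore geometric, with $\rho=\mathbf 1\mathbf 1^*$. By (2) and (14),
$$\mathrm{BL}(Q_\delta)=(1+\delta^{1/n})^{-n}$$
for $\delta>0$, and also for $\delta=0$ by continuity. So the Hölder exponent $1/n$ is optimal.

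Let $g$ be an $\eta$-extremiser for $Q_0$, with $\eta\le1/3$. Then (2) gives
$$(1+s)^{-n}=\mathrm{BL}(Q_{s^n})\ge e^{-\eta}(1+\kappa(g)s^n)^{-n}.$$
Taking $s=3\eta$ yields $\kappa(g)\ge3^{-n}\eta^{-(n-1)}$.

If $\operatorname{dist}(g\cdot Q_0,\mathcal G)\le\varepsilon\le\varepsilon_0$, then dividing $T$ by $1+\varepsilon$ turns $g$ into an $O(\varepsilon)$-extremiser, by Proposition 2(b). Hence $K_{Q_0}(\mathcal G,\varepsilon)\gtrsim\varepsilon^{-(n-1)}$.

**Example 2: the classical case.** Take $k=c_1=1$, $E=\mathbb R^n$, $m=2n$, $F_j=\mathbb R$ and $d_j=1/2$. Let
$$A_\delta x=2^{-1/2}(x,Q_\delta x).$$
A subdatum of $A_0$ consists of a subspace $W_E$ and coordinate subspaces $W'\supset W_E$ and $W''\supset Q_0W_E$. It has
$$\theta=\tfrac12(\dim W'+\dim W'')-\dim W_E\ge0.$$
Equality holds exactly when $W_E=W'=W''=\operatorname{span}(e_1,\dots,e_p)$ for some $0\le p\le n$.

So $A_0$ is feasible and its critical subdata form a single chain. Every nonzero semisimple subquotient is therefore simple, and $L(A_0)=\ell(A_0)=n$. By Theorem D(2), the exponent in Theorem A is optimal even for $k=1$, and so is the near-extremiser exponent in Theorem C(2).

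For the Hölder exponent let $n\ge3$, $0<s<1$ and $Q=I+sZ$. By (1), (2) and (14),
$$-2\log\mathrm{BL}(A_{s^n})=\inf_{x,y\in\mathbb R^n}\Big[\log\det\tfrac12\big(\operatorname{diag}(e^{x_i})+Q^*\operatorname{diag}(e^{y_i})Q\big)-\tfrac12\sum_i(x_i+y_i)\Big].$$
The bracket is convex, by the Cauchy–Binet formula. It is invariant under simultaneous cyclic shifts of $x$ and $y$, and under adding a common constant to all variables. So we may take $x_i=-t$ and $y_i=t$ for all $i$. Since $Q$ is normal, this gives
$$\mathrm{BL}(A_{s^n})^{-2}=\big(1-(-s)^n\big)\inf_{t\in\mathbb R}\prod_{\omega^n=1}\cosh\big(t+\log|1+s\omega|\big).$$
Letting $s\to0$ shows that $\mathrm{BL}(A_0)=1$.

One $n$-th root of unity equals $1$, and another has real part at most $-1/2$. So for small $s$, two of the numbers $\log|1+s\omega|$ differ by at least $s$. Therefore, for small $s$,
$$\mathrm{BL}(A_{s^n})^{-2}\ge(1-s^n)\cosh(s/2)\ge1+s^2/10.$$
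Thus $|\mathrm{BL}(A_\delta)-\mathrm{BL}(A_0)|\gtrsim\delta^{2/n}$, and the exponent $2/n$ is optimal.

**Example 3: Theorem D(2) fails for general $k,m$.** In the setting of Example 1 with $n=4$, let
$$P=\frac12\begin{pmatrix}1&1\\1&1\end{pmatrix},\qquad A=\begin{pmatrix}P&I-P\\0&P\end{pmatrix}.$$
Then $\|A\|=1$ and $A\mathbf 1=\mathbf 1$. So $A$ is geometric and $K_A(\mathcal G,\varepsilon)=1$. The first two coordinates of $E$ and $F$ form a critical subdatum with no complementary subdatum, so $L(A)\ge2$. This also shows that the lower bound in Theorem B needs $G$ to be semisimple.
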